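\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rp}{\mathbb{R}P}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cone}{\mathrm{Cone}}
\numberwithin{equation}{section}

\begin{document}

\title{Mapping cones and maps to the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dydak and Levin that a
finite-dimensional metric space $X$ has $\rp^2$ as an absolute extensor
exactly when $\dim_{\Z_2}(X)\le 1$. We kill the fundamental group of $\rp^2$
by attaching the cone over a high skeleton of $K(\Z_{2^k},1)$, and one pasting
of two maps reduces the theorem to the simply connected case. No surgery is
needed. The same argument extends Dranishnikov's extension theorem to all
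connected CW complexes with finite solvable fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a metric space and $K$ a CW complex. One writes $X\tau K$, and calls
$K$ an {\it absolute extensor} of $X$, if each map from a closed subset of $X$
to $K$ is the restriction of a map $X\to K$. Both classical notions of
dimension can be expressed in these terms:
\begin{itemize}
\item[a.] $\dim(X)\le n$ if and only if $X\tau S^n$.
\item[b.] $\dim_G(X)\le n$ if and only if $X\tau K(G,n)$. Here $G$ is an
abelian group, and the inequality means that the \v Cech groups $H^i(X,A;G)$
vanish for all closed $A\subset X$ and all $i>n$.
\end{itemize}
For other complexes the link with cohomological dimension comes from two
theorems, due to Dranishnikov \cite{Dr} for compacta and to Dydak
\cite{Dy1,Dy2} for metric spaces.

\begin{Thm}\label{Necessary}
If $X$ is a metric space, $K$ is a CW complex and $X\tau K$, then
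$\dim_{H_i(K)}(X)\le i$ for all $i\ge 1$.
\end{Thm}

\begin{Thm}\label{Sufficient}
If $X$ is a finite-dimensional metric space, $K$ is a simply connected CW
complex and $\dim_{H_i(K)}(X)\le i$ for all $i\ge 1$, then $X\tau K$.
\end{Thm}

Versions of Theorem \ref{Sufficient} for nilpotent complexes appear in
\cite{CD,CDMV}. They do not apply to $\rp^2$, and Dranishnikov asked whether
the conclusion holds for that complex as well. Dydak and Levin showed that it
does, first for compacta of dimension at most three \cite{DL1} and then in
general \cite{DL2}:

\begin{Thm}[Dydak--Levin]\label{DLTheorem}
A finite-dimensional metric space $X$ satisfies $X\tau\rp^2$ if and only if
$\dim_{\Z_2}(X)\le 1$.
\end{Thm}

An example of Levin \cite{Le} shows that this fails in infinite dimensions.

The proof in \cite{DL2} extends a given map to one with values in some $\rp^N$
and lowers $N$ one step at a time. It uses surgery on tubular neighborhoods, an
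analysis of $\pi_1(\Map(\rp^n,\rp^{n+1}))$, and a separate double surgery to
pass from $\rp^3$ to $\rp^2$. The only other proof we know is in \cite{DL3},
where the same authors treat the Moore spaces $S^1\cup_m e^2$. It descends
through the skeleta of the infinite lens space $K(\Z_m,1)$, with different
surgeries in odd and even dimensions.

The purpose of this paper is to prove Theorem \ref{DLTheorem} without any such
descent. Here is the plan. If $g\colon W\to\rp^2$ is a map, and both $W$ and
the mapping cone of $g$ are absolute extensors of $X$, then so is $\rp^2$. Let
$W$ be the $n$-skeleton of the infinite lens space $K(\Z_q,1)$, where $q$ is a
power of $2$ and $n\ge\dim(X)$ is even. Then $\dim_{\Z_2}(X)\le1$ gives
$X\tau W$. If $g$ is onto on fundamental groups, its mapping cone is simply
connected and has finite $2$-groups as reduced homology, so Theorem
\ref{Sufficient} applies to it. (In \cite{DL2} that theorem is applied to
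$\Sigma(\rp^2)$, a complex of the same kind.) It remains to find $g$. For $q=2$
and $n>2$ the Borsuk--Ulam Theorem forbids it. However, we are free to enlarge
$q$, and each obstruction to constructing $g$ vanishes when $q$ is replaced by
$q^2$.

Skeleta of lens spaces were already used in \cite{DL3}, with the order of the
group fixed, and the pasting in Lemma \ref{ConeLemma} is a routine device, used
for instance in the surgeries of \cite{DL2}. The fact that larger cyclic groups
allow equivariant maps to spheres of lower dimension is familiar from
Borsuk--Ulam theory \cite{St,Ba,Me}. Lemma \ref{Inflation} is standard algebra;
it is a finite form of the fact that the $p$-adic integers have strict
cohomological dimension two. Our contribution is the observation that these
facts combine, through a mapping cone, to prove Theorem \ref{DLTheorem}.

The proof is in Sections \ref{Preliminaries} and \ref{MainResults}. Section
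\ref{Solvable}, which is not needed for it, shows that in Theorem
\ref{Sufficient} the fundamental group may be any finite solvable group.

\section{Preliminary results}\label{Preliminaries}

CW complexes are absolute neighborhood extensors of metric spaces. Hence the
Homotopy Extension Theorem holds for maps from metric spaces to CW complexes,
and the relation $X\tau K$ depends only on the homotopy type of $K$.

For an exact sequence $0\to G'\to G\to G''\to 0$ of abelian groups, the long
exact coefficient sequence gives
\begin{equation}\label{Extension}
\dim_G(X)\le\max\{\dim_{G'}(X),\dim_{G''}(X)\}.
\end{equation}
By induction on the order of $G$, it follows that
\begin{equation}\label{PGroups}
\dim_G(X)\le\dim_{\Z_p}(X)\quad\text{for every finite abelian $p$-group $G$.}
\end{equation}

The next fact is well known. Its proof is recalled in the Appendix.

\begin{Lem}\label{Skeleton}
Suppose $X$ is a metric space, $K$ is a connected CW complex and $n\ge1$. If
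$X\tau K$ and $\dim(X)\le n$, then the $n$-skeleton of $K$ is an absolute
extensor of $X$.
\end{Lem}

We write $C_g$ for the mapping cone of a map $g$.

\begin{Lem}\label{ConeLemma}
Suppose $X$ is a metric space and $g\colon W\to K$ is a cellular map of CW
complexes. If $X\tau W$ and $X\tau C_g$, then $X\tau K$.
\end{Lem}

\begin{proof}
Write $C_g=M_g\cup\Cone(W)$, where $M_g$ is the mapping cylinder and
$M_g\cap\Cone(W)=W$. Let $r\colon M_g\to K$ be the usual retraction, so that
$r\vert W=g$.

Given $f\colon A\to K$ with $A$ closed in $X$, extend it to
$F\colon X\to C_g$. Then extend $F\vert F^{-1}(W)$ to $h\colon X\to W$. The
closed sets $F^{-1}(M_g)$ and $F^{-1}(\Cone(W))$ cover $X$ and meet in
$F^{-1}(W)$, where $r\circ F=g\circ h$. So $r\circ F$ on the first set and
$g\circ h$ on the second define a map $X\to K$, and this map extends $f$.
\end{proof}

For $q\ge2$ let $L_q=S^\infty/\Z_q$ be the infinite lens space. It is a
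$K(\Z_q,1)$ with one cell in each dimension, and its cellular boundary maps are
$0$ on cells of odd dimension and multiplication by $q$ on cells of positive
even dimension \cite[Example 2.43]{Ha}. Denote its $n$-skeleton by $L_q^n$.
The circle $L_q^1$ represents $1\in\Z_q=\pi_1(L_q)$, and
$L_q^2=S^1\cup_q e^2$. For {\it even} $n$, every reduced homology group of
$L_q^n$ is $0$ or $\Z_q$.

We need two textbook facts about the cohomology of $\Z_q$ with coefficients in
an arbitrary module $M$ \cite[III.10 and VI.9]{Br}. For $i\ge1$:
\begin{itemize}
\item[a.] $H^i(\Z_q;M)$ is annihilated by $q$.
\item[b.] The cup product with a generator $u$ of $H^2(\Z_q;\Z)\cong\Z_q$ is an
isomorphism $H^i(\Z_q;M)\to H^{i+2}(\Z_q;M)$.
\end{itemize}

\begin{Lem}\label{Inflation}
Let $\rho\colon\Z_{q^2}\to\Z_q$ be reduction mod $q$, and let $M$ be an abelian
group with an action of $\Z_q$. Then
$\rho^*\colon H^i(\Z_q;M)\to H^i(\Z_{q^2};M)$ is zero for $i\ge3$.
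\end{Lem}

\begin{proof}
The class $\rho^*u$ is annihilated by $q$ and lies in the cyclic group
$H^2(\Z_{q^2};\Z)$ of order $q^2$. Hence $\rho^*u=qv$ for some $v$. By b),
every element of $H^i(\Z_q;M)$ has the form $u\smile y$ with
$y\in H^{i-2}(\Z_q;M)$, and $qy=0$ by a). Therefore
\[
\rho^*(u\smile y)=qv\smile\rho^*y=v\smile\rho^*(qy)=0.\qedhere
\]
\end{proof}

We also use ordinary obstruction theory with local coefficients
\cite[VI.5]{Wh}. Let $L$ and $K$ be connected CW complexes and let $n\ge2$. A
map $g\colon L^n\to K$ on the $n$-skeleton of $L$ has an obstruction class
$o(g)\in H^{n+1}(L;\pi_n(K))$, where $\pi_1(L)=\pi_1(L^n)$ acts on $\pi_n(K)$
through $g$. This class is natural under cellular maps into $L$. If it
vanishes, then $g\vert L^{n-1}$ extends over $L^{n+1}$.

\begin{Prop}\label{LensMaps}
Suppose $K$ is a connected CW complex and $\alpha\in\pi_1(K)$ has prime order
$p$. For every $n\ge2$ there are a power $q$ of $p$ and a cellular map
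$g\colon L_q^n\to K$ such that the loop $g\vert L_q^1$ represents $\alpha$.
\end{Prop}

\begin{proof}
By cellular approximation it suffices to find a continuous $g$. For $n=2$ take
$q=p$; a loop representing $\alpha$ extends over $L_p^2=S^1\cup_p e^2$ because
$\alpha^p=1$.

Suppose $g\colon L_q^n\to K$ has been found. Choose a cellular map
$\phi\colon L_{q^2}\to L_q$ inducing $\rho$ on fundamental groups, and put
$g'=g\circ(\phi\vert L_{q^2}^n)$. Since $\rho(1)=1$, the loop
$g'\vert L_{q^2}^1$ represents $\alpha$. The class $o(g)$ lies in
$H^{n+1}(L_q;\pi_n(K))=H^{n+1}(\Z_q;\pi_n(K))$, and $n+1\ge3$, so Lemma
\ref{Inflation} gives
\[
o(g')=\rho^*o(g)=0.
\]
Thus $g'\vert L_{q^2}^{n-1}$ extends over $L_{q^2}^{n+1}$. As $n-1\ge1$, the
extension still represents $\alpha$ on $L_{q^2}^1$.
\end{proof}

\section{Main result}\label{MainResults}

Since $\rp^\infty$ is a $K(\Z_2,1)$, Theorem \ref{DLTheorem} can be stated as
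follows.

\begin{Thm}\label{MainTheorem}
For a metric space $X$ of finite dimension the following are equivalent:
\begin{itemize}
\item[1.] $X\tau\rp^2$.
\item[2.] $X\tau\rp^\infty$, that is, $\dim_{\Z_2}(X)\le1$.
\end{itemize}
\end{Thm}

\begin{proof}
1)$\implies$2). Apply Theorem \ref{Necessary} with $i=1$.

2)$\implies$1). Fix an even $n\ge2$ with $n\ge\dim(X)$. Proposition
\ref{LensMaps} gives a power $q$ of $2$ and a cellular map
$g\colon W=L_q^n\to\rp^2$ that is onto on fundamental groups. By
\eqref{PGroups} we have $\dim_{\Z_q}(X)\le1$, that is, $X\tau L_q$. Hence
$X\tau W$ by Lemma \ref{Skeleton}.

The mapping cone $C_g$ is simply connected by van Kampen's Theorem. Since $n$
is even, the outer terms of the exact sequence
\[
\tilde H_i(\rp^2)\to\tilde H_i(C_g)\to\tilde H_{i-1}(W)
\]
are finite $2$-groups, and so is the middle term. By \eqref{PGroups},
$\dim_{H_i(C_g)}(X)\le1$ for all $i\ge1$. Hence $X\tau C_g$ by Theorem
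\ref{Sufficient}.

Lemma \ref{ConeLemma} now gives $X\tau\rp^2$.
\end{proof}

\section{Complexes with finite solvable fundamental group}\label{Solvable}

The proof above uses nothing about the geometry of $\rp^2$. Repeating it, one
can kill a larger fundamental group in several steps.

\begin{Thm}\label{SolvableTheorem}
Suppose $X$ is a metric space of finite dimension and $K$ is a connected CW
complex whose fundamental group is finite and solvable. The following are
equivalent:
\begin{itemize}
\item[1.] $X\tau K$.
\item[2.] $\dim_{H_i(K)}(X)\le i$ for all $i\ge1$.
\end{itemize}
\end{Thm}

\begin{proof}
By Theorem \ref{Necessary} only 2)$\implies$1) needs proof. Besides
\eqref{Extension}, the coefficient sequence of $0\to G'\to G\to G''\to0$ gives
\begin{equation}\label{Quotient}
\dim_{G''}(X)\le\max\{\dim_G(X),\dim_{G'}(X)-1\}.
\end{equation}

We use induction on the order of $\pi_1(K)$, starting from Theorem
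\ref{Sufficient}. If $\pi_1(K)$ is nontrivial, then by solvability $H_1(K)$ is
a nontrivial finite group. So it has a direct summand $\Z_{p^k}$ with $p$ prime
and $k\ge1$, and $\dim_{\Z_{p^k}}(X)\le1$. The number $d=\dim_{\Z_p}(X)$ is
finite. Applying \eqref{Quotient} and \eqref{PGroups} to
$0\to\Z_{p^{k-1}}\to\Z_{p^k}\to\Z_p\to0$ gives $d\le\max\{1,d-1\}$, so $d\le1$.

As $p$ divides the order of $\pi_1(K)$, there is $\alpha\in\pi_1(K)$ of order
$p$. Fix an even $n\ge2$ with $n\ge\dim(X)$ and take $g\colon W=L_q^n\to K$
from Proposition \ref{LensMaps}. As before, $X\tau W$ by \eqref{PGroups} and
Lemma \ref{Skeleton}.

For $i\ge1$ the kernel and cokernel of $H_i(K)\to H_i(C_g)$ are finite
$p$-groups, because the reduced homology groups of $W$ are. If $G$ is the image
of this homomorphism, then $\dim_G(X)\le i$ by \eqref{Quotient} and
\eqref{PGroups}, and so $\dim_{H_i(C_g)}(X)\le i$ by \eqref{Extension} and
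\eqref{PGroups}. The group $\pi_1(C_g)$ is the quotient of $\pi_1(K)$ by the
normal closure of $\alpha$, so it is solvable and has smaller order. Thus
$X\tau C_g$ by induction, and $X\tau K$ by Lemma \ref{ConeLemma}.
\end{proof}

Finiteness of $\pi_1(K)$ alone is not enough. The Poincar\'e homology sphere
with an open ball removed is acyclic and has fundamental group of order $120$.
It satisfies 2) for every $X$, but it is not an absolute extensor of the
$2$-disk.

\begin{Cor}\label{Moore}
Let $G$ be a finite abelian group and let $M(G,1)$ be any Moore complex with
fundamental group $G$. If $X$ is a metric space of finite dimension and
$\dim_G(X)\le1$, then $X\tau M(G,1)$.
\end{Cor}

\begin{proof}
The only reduced homology group of $M(G,1)$ that can be nonzero is $H_1=G$, so
Theorem \ref{SolvableTheorem} applies.
\end{proof}

For the complexes $S^1\cup_m e^2$ this is the main theorem of \cite{DL3}.
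Corollary \ref{Moore} also answers the question on arbitrary Moore complexes
with fundamental group $\Z_p$ raised in the introduction of \cite{DL2}, and the
case of finite $G$ in \cite[Problem 1.2]{DL3}.

\section{Appendix}

For completeness we include the standard argument for Lemma \ref{Skeleton}. It
requires neither compactness nor separability of $X$.

\begin{proof}[Proof of Lemma \ref{Skeleton}]
Replace $(K,K^n)$ by a homotopy equivalent pair $(P,Q)$ of simplicial complexes
with the weak topology. This pair is $n$-connected, so there is a retraction
$r\colon Q\cup P^n\to Q$.

Let $A$ be closed in $X$ and extend a given $f\colon A\to Q$ to
$F\colon X\to P$. Since $X$ is paracompact and $\dim(X)\le n$, there is a
locally finite open cover $\{V_s\}$ of $X$ such that no point lies in more than
$n+1$ of its members and each $F(V_s)$ lies in the open star of a vertex $v_s$
\cite[Section 7.2]{En}. Take a subordinate partition of unity $\{\lambda_s\}$
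and put
\[
F'(x)=\sum_s\lambda_s(x)\,v_s .
\]
At most $n+1$ vertices occur with nonzero coefficient, and they all belong to
the smallest simplex containing $F(x)$. So $F'$ is a map $X\to P^n$ with
$F'(A)\subset Q$, and the linear homotopy joins $f$ to $F'\vert A$ in $Q$. This
homotopy is continuous on compact subsets of $A\times[0,1]$, since it maps them
into finite subcomplexes. As $A\times[0,1]$ is metric, it is continuous. The
map $r\circ F'\colon X\to Q$ extends $F'\vert A$, so $f$ extends to a map
$X\to Q$ by the Homotopy Extension Theorem.
\end{proof}

\end{document}
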